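\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=1.04in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\rS}{r_{\rm Sing}}

\title{Singleton-Optimal Multiple-Node-Erasure-Correcting Codes over Complete
Graphs: Constructions over Every Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code over graphs places a symbol on each edge and each self-loop of the
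complete graph on \(n\) vertices, and a failed node erases all symbols incident
with it. Correcting \(\rho\) failures requires redundancy at least
\(\rho n-\binom\rho2\). Over the binary field, this graph Singleton bound was
not known to be attained infinitely often for any fixed \(\rho\ge3\). For
\(\rho=3\), the best unconditional result, due to Zabokritskiy, gives redundancy
\(3n-2\) at infinitely many prime lengths.
We construct explicit linear codes that attain the bound exactly, over every
finite field \(\F_q\), whenever \(n\ge2\rho(\log_q n+3)^2\). Thus, for every
field and every number of failures, optimal codes exist at all sufficiently
large lengths. For fixed \(q\) and \(\rho\) they can be decoded in
\(O(n^2\log n)\) field operations.
For three failures we obtain binary codes of redundancy \(3n-3\) at every
\(n\ge49\) and at \(n=7\). The construction combines two extension fields of
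consecutive degrees. It also gives optimal codes over loopless and directed
graphs, and binary repair-by-transfer regenerating codes with one bit per edge.
\end{abstract}

\section{Introduction}

In a code over graphs of length \(n\), the coordinates are the edges and
self-loops of the complete graph on \(n\) vertices. When a vertex fails, all
coordinates incident with it are erased. A set of \(\rho\) failed vertices
erases \(\rho n-\binom\rho2\) coordinates, so a code that corrects every such
set has at least this redundancy. This is the graph Singleton bound, and a code
that meets it is called optimal. Yohananov and Yaakobi \cite{YY19} introduced
the model. They found optimal codes for all \(\rho\) over fields of size
\(q\ge n-1\), and optimal binary codes for \(\rho=2\) at prime lengths. They also
used Schmidt's symmetric rank-metric codes \cite{Schmidt10} to obtain binary
codes of redundancy \(\rho n\) at odd lengths.

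For \(\rho=3\) the bound is \(3n-3\). Yohananov, Efron, and Yaakobi \cite{YEY20}
reached \(3n-2\) over \(\F_2\) at primes \(n\) modulo which \(2\) is primitive.
The closest work to ours is that of Zabokritskiy \cite{Z26}, who obtained
\(3n-2\) unconditionally at infinitely many primes and found optimal binary codes
at \(n=6,8,10,12\) by computer. For general \(\rho\), the same paper gives binary
codes with \(\binom{\rho-1}2\) checks more than the bound when \(n\) is a prime
modulo which \(2\) is primitive and \(\rho\le(n+1)/2\). It also proves that, at
all lengths, some linear code has at most \(\rho\log_q n+O_{q,\rho}(1)\) checks
more than the bound. It leaves open whether redundancy \(3n-3\) is attained for
infinitely many \(n\) \cite[Sec.~8]{Z26}.

The version without loops arises in two other settings. In extremal
combinatorics it is the graph-code problem \cite{AGKMS23,Alon24} in which the
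forbidden differences are the nonempty graphs of vertex-cover number at most
\(\rho\). Kopparty, Potukuchi, and Sha \cite{KPS25} and Chen, Cheraghchi, and
Shagrithaya \cite{CCS25} study its asymptotic rate when \(\rho\) is proportional
to \(n\). In distributed storage, the duals of optimal loopless codes are
repair-by-transfer minimum-bandwidth regenerating codes. Shah, Rashmi, Kumar,
and Ramchandran \cite{SRKR12} constructed these over fields of size about
\(\binom n2\), and Lin and Chung \cite{LC13} reduced the size to about \(n\).
Raviv \cite{Raviv16} gave regenerating codes over any field that are
asymptotically optimal for large files.

We show that, over every finite field, the graph Singleton bound is attained
as soon as \(n\) exceeds \(\rho\) by a polylogarithmic factor. The difficulty over
a small field is the following. An MDS code over \(\F_{q^\ell}\) protects \(\ell\)
copies of an erasure pattern without waste, but a graph word supplies only one
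copy. We arrange the erased symbols in three layers, by linear maps that do not
depend on the failed set. The first layer consists of \(m+1\) copies of a
smaller node-erasure pattern, and we treat it over \(\F_{q^{m+1}}\). The second
consists of \(m\) copies of the edges between failed vertices, and we treat it
over \(\F_{q^m}\). The third is an ordinary erasure pattern for an array code.
Relative to \(\rho n\) checks, the first layer saves \((m+1)\binom\rho2\) and the
second costs \(m\binom\rho2\). The net saving is the \(\binom\rho2\) that the
bound asks for.

The codes used within each layer are standard. They are Reed--Solomon and
Gabidulin codes \cite{Gabidulin85,Roth91} and the large-field symmetric and
alternating constructions of \cite{RSK11,LC13,YY19}. We take the description of
graph words by quadratic polynomials from \cite{Z26}. Vertex labels from BCH
codes were used for other graph-codes by Alon \cite{Alon24}. Our contribution is
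the layering, which makes these tools fit together with no loss.

\subsection{Contributions}

\begin{enumerate}
\item \emph{Optimal codes over every finite field.}
For every prime power \(q\) and all \(\rho\ge1\) and \(n\) with
\[
 n\ge2\rho(\log_q n+3)^2,
\]
we construct a linear \(\rho\)-node-erasure-correcting code of redundancy exactly
\(\rho n-\binom\rho2\) (Theorem~\ref{thm:main}). There is no arithmetic condition
on \(n\). For \(\rho\ge2\), every \(n\ge128\rho\log_2^2(2\rho)\) qualifies. For
fixed \(q\) and \(\rho\), decoding takes \(O(n^2\log n)\) field operations.

\item \emph{Optimal binary triple-node codes.}
We attain redundancy \(3n-3\) at every \(n\ge49\) (Theorem~\ref{thm:triple}),
which answers the question of \cite{Z26}. We also attain it at \(n=7\), where the
cyclic-slope codes of \cite{Z26} fail.

\item \emph{A bound at every length.}
We extend the redundancy \(\rho n-(\rho-1)\) of \cite{YEY20,Z26} to all \(q\) and
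all \(2\le\rho\le n\), removing the conditions on primes and primitive roots
(Proposition~\ref{prop:all}). In particular, optimal double-node codes exist at
every length over every finite field.

\item \emph{Loopless codes and duality.}
In the range of the first item we obtain optimal codes over loopless graphs
(Theorem~\ref{thm:loopless}). These determine the maximum size of the
corresponding graph-codes. They also give optimal codes over directed graphs
and repair-by-transfer regenerating codes over any field.
\end{enumerate}

Some lower bound on \(n\) is necessary, since optimal codes over a fixed field do
not exist at \(n=\rho+2\) when \(\rho\) is large. We do not know whether the
logarithmic factors in our threshold are needed. For three failures over
\(\F_2\), thirty-eight short lengths remain undecided. None of our proofs uses a
computer.

Section~\ref{sec:prelim} sets up the model and its polynomial form.
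Section~\ref{sec:construction} gives the general construction and its decoder,
and Section~\ref{sec:triple} sharpens it for three failures over \(\F_2\).
Section~\ref{sec:loopless} treats loopless graphs and dual codes.
Section~\ref{sec:discussion} lists what remains open.

\section{Definitions and Preliminaries}
\label{sec:prelim}

Let \(q\) be a prime power and let \(1\le\rho\le n\). We identify the vertices
with \([n]\triangleq\{0,\ldots,n-1\}\). A \emph{graph word} is an array of labels
\(e_{i,j}=e_{j,i}\in\F_q\), \(i,j\in[n]\), where \(e_{i,i}\) labels the loop at
\(i\). Graph words form a space \(\cG_q(n)\) of dimension \(\binom{n+1}2\). A
\emph{failed set} is a set \(S\subseteq[n]\) of size \(\rho\). Its star subspace
\(\cV_S\) consists of the words with \(e_{i,j}=0\) whenever \(i,j\notin S\). It
has dimension
\[
 \rS(n,\rho)\triangleq\rho n-\binom\rho2 .
\]

\begin{definition}[Optimal code]
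A linear code \(\cC\subseteq\cG_q(n)\) \emph{corrects \(\rho\) node erasures} if
\(\cC\cap\cV_S=\{0\}\) for every failed set \(S\). Its redundancy, that is, its
codimension, is then at least \(\rS(n,\rho)\). The code is \emph{optimal} if
equality holds.
\end{definition}

To construct an optimal code it therefore suffices to give \(\rS(n,\rho)\) linear
checks over \(\F_q\) that no nonzero word of any \(\cV_S\) satisfies. The
independence of the checks is then automatic.

For a finite-dimensional vector space \(A\), let \(\Sym^2A\) be the degree-two
part of its symmetric algebra, that is, the space of homogeneous quadratic
polynomials in a basis of \(A\). For a subspace \(W\le A\), let \(W\cdot A\) be
the span of the products \(wa\) with \(w\in W\) and \(a\in A\). Define
\(W\wedge A\le\Lambda^2A\) in the same way. If \(A=W\oplus N\), then sorting
monomials gives
\begin{equation}
 \Sym^2A=(W\cdot A)\oplus\Sym^2N,
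 \qquad
 \Lambda^2A=(W\wedge A)\oplus\Lambda^2N .
\label{eq:split}
\end{equation}

Let \(V\) be the space of linear forms over \(\F_q\) in variables
\(Z_0,\ldots,Z_{n-1}\), and let \(\tau_j(L)\) be the coefficient of \(Z_j\) in
\(L\in V\). As in \cite{Z26}, we identify a graph word with the polynomial
\[
 P\triangleq\sum_{i\le j}e_{i,j}Z_iZ_j\in\Sym^2V .
\]
Then \(P\in\cV_S\) exactly when
\begin{equation}
 P=\sum_{i\in S}Z_iL_i\qquad\text{for some }L_i\in V .
\label{eq:erased}
\end{equation}
The forms \(L_i\) are not unique, because an edge between two failed vertices
can be assigned to either endpoint. The following classical lemma describes the
ambiguity. A square matrix \(c\) is \emph{alternating} if \(c_{ii}=0\) and
\(c_{ij}=-c_{ji}\) for all \(i,j\).

\begin{lemma}[Relations among products]
\label{lem:relations}
Let \(a_i\), \(i\in S\), be linearly independent vectors in \(A\), and let
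\(b_i\in A\).
\begin{enumerate}
\item[(a)] One has \(\sum_{i\in S}a_ib_i=0\) in \(\Sym^2A\) if and only if
\(b_i=\sum_{j\in S}c_{ij}a_j\) for an alternating matrix \(c\).
\item[(b)] One has \(\sum_{i\in S}a_i\wedge b_i=0\) in \(\Lambda^2A\) if and only
if \(b_i=\sum_{j\in S}c_{ij}a_j\) for a symmetric matrix \(c\).
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the given vectors to a basis \((a_j)\) and write
\(b_i=\sum_jc_{ij}a_j\). Let \(i\in S\). The coefficient of \(a_ia_j\) in the
first sum is \(c_{ij}\) if \(j\notin S\) or \(j=i\), and \(c_{ij}+c_{ji}\)
otherwise. For \(j\ne i\), the coefficient of \(a_i\wedge a_j\) in the second sum
is \(c_{ij}\) if \(j\notin S\), and \(c_{ij}-c_{ji}\) otherwise.
\end{proof}

\section{Two-Degree Constructions}
\label{sec:construction}

We assign to each vertex \(i\) a vector \(a_i\), called its \emph{locator}, in an
\(\F_q\)-space \(A\) of dimension \(d\). In the applications \(d\) is much smaller
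than \(n\). For a failed set \(S\), put
\[
 W_S\triangleq\langle a_i:i\in S\rangle\le A,
 \qquad
 \Alt(S)\triangleq
 \Bigl\{\sum_{i,j\in S}c_{ij}\,a_i\otimes a_j:
 c\text{ alternating over }\F_q\Bigr\}\le A\otimes A .
\]
We first show how an extension field protects several copies of
\(W_S\cdot A\), of \(\Alt(S)\), or of \(W_S\). We then reduce the recovery of a
graph word to these three problems, and finally choose the locators.

\subsection{Checks over an extension field}

\begin{definition}[Admissible degree]
\label{def:admissible}
An integer \(\ell\ge1\) is \emph{admissible} if there is an \(\F_q\)-linear map
\(\phi:A\to(\F_{q^\ell})^\rho\) such that, for every failed set \(S\), the vectors
\(\phi(a_i)\), \(i\in S\), are linearly independent over \(\F_{q^\ell}\).
\end{definition}

If some degree is admissible, then any \(\rho\) locators are linearly
independent over \(\F_q\). The converse holds for large degrees.

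\begin{lemma}[Large degrees]
\label{lem:large}
If any \(\rho\) locators are linearly independent, then every \(\ell\ge d\) is
admissible.
\end{lemma}

\begin{proof}
Choose an \(\F_q\)-linear injection \(\iota:A\to\F_{q^\ell}\) and put
\(\phi(x)\triangleq(\iota(x)^{q^k})_{0\le k<\rho}\). The vectors \(\phi(a_i)\),
\(i\in S\), form the Moore matrix of \(\rho\) elements that are independent over
\(\F_q\). Such a matrix is nonsingular \cite[Lem.~3.51]{LN97}.
\end{proof}

\begin{lemma}[Checks for \(\ell\) copies]
\label{lem:copies}
Let \(\ell\) be admissible. There are \(\F_q\)-linear maps
\[
 \Phi_\ell:(\Sym^2A)^\ell\to\F_q^{\,\ell(\rho d-\binom\rho2)},\qquad
 \Psi_\ell:(A\otimes A)^\ell\to\F_q^{\,\ell\binom\rho2},\qquad
 \Theta_\ell:A^\ell\to\F_q^{\,\ell\rho}
\]
that are injective on \((W_S\cdot A)^\ell\), on \(\Alt(S)^\ell\), and on
\(W_S^\ell\), respectively, for every failed set \(S\).
\end{lemma}

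\begin{proof}
Put \(K\triangleq\F_{q^\ell}\) and fix a basis \(\kappa_1,\ldots,\kappa_\ell\) of
\(K\) over \(\F_q\). For any \(\F_q\)-space \(X\), the map
\((x_\nu)\mapsto\sum_\nu\kappa_\nu\otimes x_\nu\) identifies \(X^\ell\) with
\(X_K\triangleq K\otimes X\), compatibly with subspaces. It therefore suffices to
give \(K\)-linear maps whose targets have \(K\)-dimensions
\(\rho d-\binom\rho2\), \(\binom\rho2\), and \(\rho\).

Extend the map \(\phi\) of Definition~\ref{def:admissible} to a \(K\)-linear map
\(\phi_K:A_K\to K^\rho\). Its restriction to each \((W_S)_K\) is an isomorphism,
so we may take \(\Theta_\ell\triangleq\phi_K\).

The kernel \(N\) of \(\phi_K\) has dimension \(d-\rho\) and is a complement of
every \((W_S)_K\). Let \(\Phi_\ell\) be the quotient map from
\((\Sym^2A)_K=\Sym^2_K(A_K)\) to \(\Sym^2_K(A_K)/\Sym^2_KN\). By
\eqref{eq:split} it is injective on \((W_S)_K\cdot A_K=(W_S\cdot A)_K\). Its
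target has dimension \(\binom{d+1}2-\binom{d-\rho+1}2=\rho d-\binom\rho2\).

Finally, \(\phi_K\otimes\phi_K\) maps \((A\otimes A)_K\) to the
\(\rho\times\rho\) matrices over \(K\). Let \(\Psi_\ell\) record the entries above
the diagonal. An element of \(\Alt(S)_K\) has the form
\(\sum_{i,j\in S}c_{ij}a_i\otimes a_j\) with \(c\) alternating over \(K\). Its
matrix is \(McM^{\mathsf T}\), where \(M\) is the invertible matrix with columns
\(\phi(a_i)\), \(i\in S\). This matrix is again alternating. If its entries above
the diagonal vanish, then it is zero, and so is \(c\).
\end{proof}

\subsection{The two-degree code}
\label{sec:code}

Let \(m\ge1\), and suppose that the vertices are partitioned as
\begin{equation}
 [n]=I_0\cup I_1\cup\cdots\cup I_m\cup J,
 \qquad
 (a_i)_{i\in I_s}\text{ is a basis of }A\text{ for }0\le s\le m .
\label{eq:partition}
\end{equation}
With \(t\triangleq|J|\) we have \(n=(m+1)d+t\). Define linear maps \(V\to A\) by
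\[
 \pi(L)\triangleq\sum_{j\in[n]}\tau_j(L)a_j,
 \qquad
 \pi_s(L)\triangleq\sum_{j\in I_s}\tau_j(L)a_j\quad(1\le s\le m).
\]
We use two properties of these maps. First,
\begin{equation}
 \pi(Z_i)=a_i,\qquad \pi_s(Z_i)\in\{0,a_i\}.
\label{eq:parallel}
\end{equation}
Second, the map
\begin{equation}
 V\longrightarrow A^{m+1}\oplus\F_q^J,\qquad
 L\longmapsto\bigl(\pi(L),\pi_1(L),\ldots,\pi_m(L),(\tau_j(L))_{j\in J}\bigr)
\label{eq:coordinates}
\end{equation}
is an isomorphism. Indeed, \(\pi_s(L)\) determines the coefficients of \(L\) on
\(I_s\) for \(s\ge1\), and the coefficients on \(J\) are listed. Then \(\pi(L)\)
determines those on \(I_0\). The two spaces have the same dimension.

For a graph word \(P\), a vertex \(j\), and \(1\le s\le m\), put
\begin{align*}
 C_j(P)&\triangleq2e_{j,j}a_j+\sum_{i\ne j}e_{i,j}a_i\in A,
 &
 B_s(P)&\triangleq\sum_{j\in I_s}C_j(P)\otimes a_j\in A\otimes A,\\
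 Q_0(P)&\triangleq\sum_{i\le j}e_{i,j}\,a_ia_j\in\Sym^2A,
 &
 Q_s(P)&\triangleq\sum_{j\in I_s}C_j(P)\,a_j\in\Sym^2A .
\end{align*}
Thus \(C_j(P)\) is the image under \(\pi\) of the formal derivative
\(\partial P/\partial Z_j\). On a product of linear forms \(x,y\in V\), these
linear maps take the values
\begin{equation}
\begin{aligned}
 C_j(xy)&=\tau_j(y)\pi(x)+\tau_j(x)\pi(y),&\qquad
 B_s(xy)&=\pi(x)\otimes\pi_s(y)+\pi(y)\otimes\pi_s(x),\\
 Q_0(xy)&=\pi(x)\pi(y),&
 Q_s(xy)&=\pi(x)\pi_s(y)+\pi(y)\pi_s(x).
\end{aligned}
\label{eq:products}
\end{equation}

\begin{definition}[Two-degree code]
\label{def:code}
Assume \eqref{eq:partition}. Suppose that \(m\) and \(m+1\) are admissible, and
that \(J\) is a disjoint union of \(p\ge0\) sets \(J_1,\ldots,J_p\) of admissible
sizes. The \emph{two-degree code} consists of the graph words \(P\) satisfying
\begin{align}
 \Phi_{m+1}\bigl(Q_0(P),Q_1(P),\ldots,Q_m(P)\bigr)&=0,
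 \label{eq:check1}\\
 \Psi_m\bigl(B_1(P),\ldots,B_m(P)\bigr)&=0,
 \label{eq:check2}\\
 \Theta_{|J_k|}\bigl((C_j(P))_{j\in J_k}\bigr)&=0\qquad(1\le k\le p).
 \label{eq:check3}
\end{align}
\end{definition}

For a general erased word, \(B_s(P)\) need not lie in \(\Alt(S)\), and \(C_j(P)\)
need not lie in \(W_S\). The next lemma shows that both hold once the first
family of checks is satisfied.

\begin{lemma}[The first layer]
\label{lem:first}
Assume \eqref{eq:partition}, and let \(m+1\) be admissible. Suppose that
\(P\in\cV_S\) satisfies \eqref{eq:check1}. Then \(P=\sum_{i\in S}Z_iL_i\), where
\[
 \pi(L_i)=0,\qquad
 \pi_s(L_i)=\sum_{j\in S}c^{(s)}_{ij}a_j\qquad(i\in S,\ 1\le s\le m)
\]
for alternating matrices \(c^{(1)},\ldots,c^{(m)}\) over \(\F_q\). Moreover,
\begin{equation}
 B_s(P)=\sum_{i,j\in S}c^{(s)}_{ij}\,a_i\otimes a_j,
 \qquad
 C_j(P)=\sum_{i\in S}\tau_j(L_i)\,a_i .
\label{eq:layers}
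\end{equation}
If in addition \(B_s(P)=0\) for \(1\le s\le m\) and \(C_j(P)=0\) for \(j\in J\),
then \(P=0\).
\end{lemma}

\begin{proof}
Write \(P\) as in \eqref{eq:erased}. By \eqref{eq:products},
\[
 Q_0(P)=\sum_{i\in S}a_i\,\pi(L_i),
 \qquad
 Q_s(P)=\sum_{i\in S}\bigl(a_i\,\pi_s(L_i)+\pi(L_i)\,\pi_s(Z_i)\bigr).
\]
By \eqref{eq:parallel}, all \(m+1\) of these polynomials lie in \(W_S\cdot A\).
Hence \eqref{eq:check1} and Lemma~\ref{lem:copies} force all of them to vanish.

Since \(Q_0(P)=0\), Lemma~\ref{lem:relations}(a) gives
\(\pi(L_i)=\sum_{j\in S}c_{ij}a_j\) with \(c\) alternating. Replace each \(L_i\)
by \(L_i-\sum_{j\in S}c_{ij}Z_j\). This does not change \(P\), because
\(\sum_{i,j}c_{ij}Z_iZ_j=0\). After the replacement, \(\pi(L_i)=0\).

The equation \(Q_s(P)=0\) now reads \(\sum_{i\in S}a_i\,\pi_s(L_i)=0\), and
Lemma~\ref{lem:relations}(a) supplies \(c^{(s)}\). Substituting
\(\pi(L_i)=0\) in \eqref{eq:products} gives \eqref{eq:layers}.

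For the last assertion, recall that the \(a_i\), \(i\in S\), are independent.
By \eqref{eq:layers}, the extra hypotheses give \(c^{(s)}=0\) for all \(s\) and
\(\tau_j(L_i)=0\) for \(j\in J\). Thus each \(L_i\) lies in the kernel of the
isomorphism \eqref{eq:coordinates}, and \(P=0\).
\end{proof}

\begin{theorem}[Optimality of the two-degree code]
\label{thm:criterion}
The code of Definition~\ref{def:code} corrects \(\rho\) node erasures and has
redundancy \(\rho n-\binom\rho2\).
\end{theorem}

\begin{proof}
Let \(P\in\cV_S\) be a codeword. By \eqref{eq:layers}, every \(B_s(P)\) lies in
\(\Alt(S)\) and every \(C_j(P)\) lies in \(W_S\). By Lemma~\ref{lem:copies}, the
checks \eqref{eq:check2} and \eqref{eq:check3} then give \(B_s(P)=0\) for all
\(s\) and \(C_j(P)=0\) for \(j\in J\). Hence \(P=0\) by Lemma~\ref{lem:first}.
The number of checks over \(\F_q\) is
\[
 (m+1)\left(\rho d-\binom\rho2\right)+m\binom\rho2+\rho t
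 =\rho\bigl((m+1)d+t\bigr)-\binom\rho2
 =\rho n-\binom\rho2 . \qedhere
\]
\end{proof}

\subsection{Cyclic locators}

It remains to find locators that contain \(m+1\) disjoint bases and admit two
consecutive degrees. The columns of a parity-check matrix of a suitable
shortened cyclic code have both properties.

\begin{theorem}[Optimal codes over every finite field]
\label{thm:main}
Let \(q\) be a prime power and let \(1\le\rho\le n\). Put
\[
 m\triangleq\lfloor\log_q n\rfloor+1,
 \qquad
 h\triangleq\rho-1-\left\lfloor\frac{\rho-1}q\right\rfloor .
\]
If
\begin{equation}
 n\ge(m+2)\bigl(1+(2m+1)h\bigr),
\label{eq:threshold}
\end{equation}
then there is an optimal linear code over \(\F_q\) of length \(n\) correcting
\(\rho\) node erasures. Condition \eqref{eq:threshold} holds whenever
\(n\ge2\rho(\log_q n+3)^2\).
\end{theorem}

\begin{proof}
Let \(\zeta\) and \(\eta\) be primitive elements of \(\F_{q^m}\) and
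\(\F_{q^{m+1}}\). Both have order at least \(n\). Let \(g\in\F_q[x]\) be the least
common multiple of the minimal polynomials of \(\zeta^k\) and \(\eta^k\) for
\(0\le k<\rho\). Put
\[
 A\triangleq\F_q[x]/(g),\qquad a_i\triangleq x^i\bmod g,\qquad d\triangleq\deg g .
\]
The exponent \(k=0\) contributes only the factor \(x-1\). The exponents \(k\) and
\(qk\) give the same minimal polynomials, and exactly \(h\) of the integers
\(1,\ldots,\rho-1\) are not divisible by \(q\). Hence \(d\le1+(2m+1)h\), and
\eqref{eq:threshold} gives \(n\ge(m+2)d\).

The map \(f\mapsto(f(\zeta^k))_{0\le k<\rho}\) is well defined on \(A\) and sends
\(a_i\) to \((1,\zeta^i,\ldots,\zeta^{(\rho-1)i})\). The elements \(\zeta^i\),
\(i\in[n]\), are distinct, so any \(\rho\) of these vectors form a nonsingular
Vandermonde matrix. Thus \(m\) is admissible. The same argument with \(\eta\)
shows that \(m+1\) is admissible.

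Since \(g(0)\ne0\), the class of \(x\) is a unit in \(A\), and any \(d\)
consecutive locators form a basis. Take
\(I_s\triangleq\{sd,\ldots,sd+d-1\}\) for \(0\le s\le m\). At least \(d\) vertices
remain, so we can divide them into sets \(J_k\) with \(d\le|J_k|<2d\). These
sizes are admissible by Lemma~\ref{lem:large}, and
Theorem~\ref{thm:criterion} applies.

Finally, \(h\le\rho-1\) and \(m+2\le\log_q n+3\). The right side of
\eqref{eq:threshold} is therefore at most
\(\rho(m+2)(2m+1)\le2\rho(\log_q n+3)^2\).
\end{proof}

For example, when \(q=2\) and \(\rho\in\{4,5\}\), one has \(h=2\), and
\eqref{eq:threshold} holds for every \(n\ge516\).

\begin{corollary}[A threshold independent of the field]
\label{cor:threshold}
Let \(\rho\ge2\) and \(n\ge128\rho\log_2^2(2\rho)\). Over every finite field
\(\F_q\), the largest code of length \(n\), linear or not, that corrects \(\rho\)
node erasures has exactly \(q^{\binom{n-\rho+1}2}\) words.
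\end{corollary}

\begin{proof}
A codeword is determined by its \(\binom{n-\rho+1}2\) surviving labels, which
gives the upper bound. Put \(\lambda\triangleq\log_2(2\rho)\ge2\). At
\(x=128\rho\lambda^2\) we have
\(\log_2x+3=9+\lambda+2\log_2\lambda\le8\lambda\), so
\(x/(\log_2x+3)^2\ge2\rho\). This function of \(x\) is increasing for \(x\ge1\),
and \(\log_qn\le\log_2n\). Hence Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proposition}[Decoding known node erasures]
\label{prop:decoding}
For fixed \(q\) and \(\rho\), the codes in the proof of Theorem~\ref{thm:main} can
be decoded from \(\rho\) node erasures in \(O(n^2\log n)\) operations over
\(\F_q\), including the computation of the syndromes.
\end{proposition}

\begin{proof}
Here \(m\), \(d\), and all \(|J_k|\) are \(O(\log n)\), so the matrices of
\(\Phi\), \(\Psi\), and \(\Theta\) have polylogarithmic size. For any word, the
vectors \(C_j\) and the polynomial
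\(Q_0=\sum_ja_j\sum_{i\le j}e_{i,j}a_i\) can be computed in \(O(n^2d+nd^2)\)
operations. All the checks then take a further \(n(\log n)^{O(1)}\) operations.
Applying this to the surviving labels gives the check values of the unknown
erased part \(P\in\cV_S\).

Since \(\Phi_{m+1}\) is injective on \((W_S\cdot A)^{m+1}\), one linear system of
polylogarithmic size gives \(Q_0(P),\ldots,Q_m(P)\). Next we find a word
\(P^*=\sum_{i\in S}Z_iL_i^*\) with the same values of \(Q_0,\ldots,Q_m\), using the
formulas at the start of the proof of Lemma~\ref{lem:first}. We choose the
vectors \(\pi(L_i^*)\) to match \(Q_0(P)\). We then choose the vectors
\(\pi_s(L_i^*)\) to match \(Q_s(P)\), which is possible because the other term
in the formula for \(Q_s\) is already fixed and lies in \(W_S\cdot A\). We set
\(\tau_j(L_i^*)=0\) for \(j\in J\) and invert \eqref{eq:coordinates}.

The word \(P-P^*\) satisfies \eqref{eq:check1}, so Lemma~\ref{lem:first} applies
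to it, and its remaining check values can be computed. By \eqref{eq:layers} and
Lemma~\ref{lem:copies}, they determine its matrices \(c^{(s)}\) and its
coefficients \(\tau_j(L_i)\), \(j\in J\), through \(p+1\le n\) linear systems of
polylogarithmic size. Inverting \eqref{eq:coordinates} gives \(P-P^*\), and hence
\(P\).
\end{proof}

\subsection{A bound at every length}

Below the threshold \eqref{eq:threshold} we can still match the redundancy of
the multi-slope codes of \cite[Sec.~3]{Z26}, without their hypotheses.

\begin{proposition}[All lengths]
\label{prop:all}
For every prime power \(q\) and all \(2\le\rho\le n\), there is a linear code over
\(\F_q\) of length \(n\) that corrects \(\rho\) node erasures and has redundancy at
most \(\rho n-(\rho-1)\). For \(\rho=2\) this code is optimal.
\end{proposition}

The checks are the Frobenius checks of \cite{Schmidt10,Z26}. As in the edge
skeleton of \cite[Sec.~4]{Z26}, we evaluate them on an affine frame of
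\(\F_{q^{n-1}}\) instead of on roots of unity. Appendix~\ref{app:all} gives the
proof.

\section{Optimal Binary Triple-Node Codes}
\label{sec:triple}

In this section \(q=2\) and \(\rho=3\). Squaring is linear over \(\F_2\), so a
smaller locator space suffices. For \(b\ge2\), let
\(A\triangleq\F_2\oplus\F_{2^b}\), with coordinate maps \(\epsilon:A\to\F_2\) and
\(\xi:A\to\F_{2^b}\). Take locators \(a_i=(1,\alpha_i)\) with the \(\alpha_i\)
distinct. For \(\ell\ge b\), choose a linear injection
\(\iota:\F_{2^b}\to\F_{2^\ell}\) and put
\begin{equation}
 \phi(x)\triangleq\bigl(\epsilon(x),\ \iota(\xi(x)),\ \iota(\xi(x))^2\bigr).
\label{eq:conic}
\end{equation}
Any three of the vectors \(\phi(a_i)\) form a nonsingular Vandermonde matrix.
Hence every \(\ell\ge b\) is admissible.

The leftover set \(J\) may now be too small to have admissible size. We avoid
this problem by checking it together with a part of the second layer.

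\begin{theorem}[Triple-node codes at all large lengths]
\label{thm:triple}
For every \(n\ge49\) there is a binary linear code of length \(n\) and redundancy
\(3n-3\) that corrects any three node erasures.
\end{theorem}

\begin{proof}
Put \(m\triangleq\lfloor\log_2n\rfloor+1\ge6\). Then \((m+1)^2\le n\le2^m-1\). For
\(m=6\) the first inequality is the hypothesis, and for \(m\ge7\) it follows from
\((m+1)^2\le2^{m-1}\). Use the locators above with \(b=m\) and
\(\alpha_i=\zeta^i\), where \(\zeta\) is a primitive element of \(\F_{2^m}\). Thus
\(d=m+1\).

Let \(f\) be the minimal polynomial of \(\zeta\). The Chinese remainder theorem
identifies \(A\) with \(\F_2[x]/((x+1)f)\) and \(a_i\) with \(x^i\). Hence any
\(d\) consecutive locators form a basis, and consecutive blocks give a partition
\eqref{eq:partition} with \(t=n-(m+1)^2\ge0\).

For a graph word \(P\), let \(y_1,\ldots,y_{m+t}\in A\) be the vectors
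\((\mathrm{id}\otimes\epsilon)B_s(P)\), \(1\le s\le m\), followed by the vectors
\(C_j(P)\), \(j\in J\). Fix bases \(\kappa_1,\ldots,\kappa_{m+t}\) of
\(\F_{2^{m+t}}\) and \(\gamma_1,\ldots,\gamma_m\) of \(\F_{2^m}\) over \(\F_2\), and
a linear injection \(\iota:\F_{2^m}\to\F_{2^{m+t}}\). Define an \(\F_2\)-linear map
\(\beta:A\otimes A\to\F_{2^m}\) by \(\beta(x\otimes y)\triangleq\xi(x)^2\xi(y)\).
Impose \eqref{eq:check1} together with
\begin{align}
 \epsilon(C_j(P))&=0&&(j\in J),\label{eq:t1}\\
 \sum_{\nu=1}^{m+t}\kappa_\nu\,\iota(\xi(y_\nu))^k&=0&&(k=1,2),\label{eq:t2}\\
 \sum_{s=1}^m\gamma_s\,\beta(B_s(P))&=0.\label{eq:t3}
\end{align}
The number of binary checks is
\[
 (m+1)(3d-3)+t+2(m+t)+m=3\bigl((m+1)d+t\bigr)-3=3n-3 .
\]

Suppose that \(P\in\cV_S\) satisfies them, and apply Lemma~\ref{lem:first}. By
\eqref{eq:layers}, every \(y_\nu\) lies in \(W_S\), and
\[
 y_s=\sum_{i\in S}\Bigl(\sum_{j\in S}c^{(s)}_{ij}\Bigr)a_i\qquad(1\le s\le m).
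\]
The entries of an alternating matrix sum to zero, so \(\epsilon(y_s)=0\) for
\(s\le m\). By \eqref{eq:t1} the same holds for the other \(y_\nu\). Together with
\eqref{eq:t2}, this says that \(\sum_\nu\kappa_\nu\phi(y_\nu)=0\) for the map
\eqref{eq:conic} with \(\ell=m+t\). The left side is
\(\Theta_{m+t}(y_1,\ldots,y_{m+t})\), so all \(y_\nu\) vanish by
Lemma~\ref{lem:copies}.

In particular, \(C_j(P)=0\) for \(j\in J\), and each \(c^{(s)}\) has zero row
sums. In a binary alternating \(3\times3\) matrix with zero row sums, all
off-diagonal entries are equal. Call their common value \(c_s\in\F_2\). Then
\(\beta(B_s(P))=c_s\Delta\), where
\[
 \Delta\triangleq\sum_{\substack{i,j\in S\\ i\ne j}}\alpha_i^2\alpha_j
 =\prod_{\substack{i,j\in S\\ i<j}}(\alpha_i+\alpha_j)\ne0 .
\]
Now \eqref{eq:t3} gives \(\sum_sc_s\gamma_s=0\), so every \(c_s\) is zero. Thus
all \(B_s(P)\) vanish, and \(P=0\) by Lemma~\ref{lem:first}.
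\end{proof}

For \(n\le8\), a single basis of locators is enough if the loops are checked
together with \(J\). The lengths \(6\) and \(8\) below were found by computer in
\cite{Z26}.

\begin{proposition}[Three short lengths]
\label{prop:short}
Optimal binary triple-node codes exist at \(n=6,7,8\).
\end{proposition}

\begin{proof}
Take \(b=3\), and choose the locators so that \(a_0,\ldots,a_3\) form a basis of
\(A\). Put \(J\triangleq\{4,\ldots,n-1\}\). The degree \(n-3\ge3\) is admissible.
Impose the \(6+3(n-3)=3n-3\) checks
\[
 \sum_{i<j}e_{i,j}\,a_i\wedge a_j=0,
 \qquad
 \Theta_{n-3}\Bigl((C_j(P))_{j\in J},\ \sum_ie_{i,i}a_i\Bigr)=0 .
\]
For a codeword \(P\in\cV_S\), write
\(\sum_{i<j}e_{i,j}Z_i\wedge Z_j=\sum_{i\in S}Z_i\wedge L_i\). The first check and
Lemma~\ref{lem:relations}(b) give \(\pi(L_i)=\sum_{j\in S}c_{ij}a_j\) with \(c\)
symmetric. Subtracting \(\sum_{j\in S}c_{ij}Z_j\) from \(L_i\), we may assume that
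\(\pi(L_i)=0\). In characteristic two \(C_j\) does not involve the loops, and it
takes the value \(\tau_j(y)\pi(x)+\tau_j(x)\pi(y)\) on \(x\wedge y\). Hence
\(C_j(P)=\sum_{i\in S}\tau_j(L_i)a_i\).

All arguments of \(\Theta_{n-3}\) therefore lie in \(W_S\), so they vanish. Thus
the loop labels are zero, and each \(L_i\) involves only \(Z_0,\ldots,Z_3\). Since
\(\pi(L_i)=0\), it follows that \(L_i=0\).
\end{proof}

The zero code is optimal at \(n=3\), and the repetition code is optimal at
\(n=4\). Optimal codes are known at \(n=5\) \cite[Thm.~18]{YY19} and at
\(n=10,12\) \cite[Sec.~4]{Z26}. Combining these with Theorem~\ref{thm:triple} and
Propositions~\ref{prop:all} and~\ref{prop:short} gives the following.

\begin{corollary}[Triple-node redundancy]
\label{cor:triple}
For every \(n\ge3\), the least redundancy of a binary linear code correcting
three node erasures is \(3n-3\), except possibly for \(n=9\), \(n=11\), and
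\(13\le n\le48\). At these lengths it is \(3n-3\) or \(3n-2\).
\end{corollary}

\section{Loopless Codes and Duality}
\label{sec:loopless}

We return to arbitrary \(q\) and \(\rho\). Without loops, a failed set erases
\(\rho n-\binom{\rho+1}2\) coordinates, and this number is the Singleton bound.
The construction carries over when symmetric products are replaced by exterior
products.

\begin{theorem}[Optimal loopless codes]
\label{thm:loopless}
Under the hypotheses of Definition~\ref{def:code}, and in particular under
\eqref{eq:threshold}, there is a linear code over \(\F_q\) on the edges of the
loopless complete graph on \(n\) vertices that corrects \(\rho\) node erasures and
has redundancy \(\rho n-\binom{\rho+1}2\).
\end{theorem}

\begin{proof}
Identify a word with \(P=\sum_{i<j}e_{i,j}Z_i\wedge Z_j\in\Lambda^2V\). Define
linear maps by
\begin{align*}
 C_j(x\wedge y)&\triangleq\tau_j(y)\pi(x)-\tau_j(x)\pi(y),&
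 B_s(P)&\triangleq\sum_{j\in I_s}C_j(P)\otimes a_j,\\
 Q_0(x\wedge y)&\triangleq\pi(x)\wedge\pi(y),&
 Q_s(P)&\triangleq\sum_{j\in I_s}C_j(P)\wedge a_j .
\end{align*}
We make two changes in the proof of Lemma~\ref{lem:copies}. Let \(\Phi_\ell\) be
the quotient map by \(\Lambda^2_KN\). By \eqref{eq:split} it is injective on
\((W_S\wedge A)^\ell\), and it gives \(\ell(\rho d-\binom{\rho+1}2)\) checks. Let
\(\Psi_\ell\) record the entries on and above the diagonal, which gives
\(\ell\binom{\rho+1}2\) checks. It is injective on \(\ell\)-tuples of tensors
\(\sum_{i,j\in S}c_{ij}a_i\otimes a_j\) with \(c\) symmetric, since
\(McM^{\mathsf T}\) is then symmetric. Impose
\eqref{eq:check1}--\eqref{eq:check3} with these maps. The number of checks is
\[
 (m+1)\left(\rho d-\binom{\rho+1}2\right)+m\binom{\rho+1}2+\rho t
 =\rho n-\binom{\rho+1}2 .
\]

Let \(P=\sum_{i\in S}Z_i\wedge L_i\) be a codeword. Then
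\[
 Q_0(P)=\sum_{i\in S}a_i\wedge\pi(L_i),\qquad
 Q_s(P)=\sum_{i\in S}\bigl(a_i\wedge\pi_s(L_i)-\pi(L_i)\wedge\pi_s(Z_i)\bigr).
\]
These lie in \(W_S\wedge A\) by \eqref{eq:parallel}, so they vanish. By
Lemma~\ref{lem:relations}(b), \(\pi(L_i)=\sum_{j\in S}c_{ij}a_j\) with \(c\)
symmetric. Subtracting \(\sum_{j\in S}c_{ij}Z_j\) from \(L_i\) preserves \(P\) and
makes \(\pi(L_i)=0\). The same lemma then gives
\(\pi_s(L_i)=\sum_{j\in S}c^{(s)}_{ij}a_j\) with \(c^{(s)}\) symmetric, and
\eqref{eq:layers} holds. The checks \eqref{eq:check2} and \eqref{eq:check3} force
\(c^{(s)}=0\) and \(\tau_j(L_i)=0\) for \(j\in J\). By \eqref{eq:coordinates},
every \(L_i\) is zero.
\end{proof}

\begin{corollary}[Graph-codes, directed graphs, and dual codes]
\label{cor:applications}
Assume \eqref{eq:threshold}.
\begin{enumerate}
\item[(a)] Let \(q=2\). The largest family of simple graphs on \([n]\) in which
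the symmetric difference of any two distinct members has vertex-cover number
greater than \(\rho\) has exactly \(2^{\binom{n-\rho}2}\) members.
\item[(b)] There is a linear code of \(n\times n\) arrays over \(\F_q\), of
redundancy \(2\rho n-\rho^2\), that corrects the erasure of the rows and columns
indexed by any failed set. This is optimal for the directed model of
\cite{YY17}.
\item[(c)] There is a regenerating code over \(\F_q\) with \(n\) nodes, each
storing \(n-1\) symbols, for a file of \(\rho(n-1)-\binom\rho2\) symbols. Any
\(\rho\) nodes determine the file, and a lost node is rebuilt by copying one
symbol from each other node. These are the minimum-bandwidth parameters of
\cite{SRKR12,LC13}.
\item[(d)] There is a linear code in \(\cG_q(n)\), of redundancy
\(\binom{n-\rho+1}2\), that corrects the erasure of all edges and loops inside
any \(n-\rho\) vertices.
\end{enumerate}
\end{corollary}

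\begin{proof}
(a) Members of such a family have distinct restrictions to any \(n-\rho\)
vertices. The code of Theorem~\ref{thm:loopless} attains the resulting bound.

(b) Use the code of Theorem~\ref{thm:main} on and above the diagonal, and that
of Theorem~\ref{thm:loopless} below it. The redundancies add up to
\(2\rho n-\rho^2\), which is the number of erased entries.

(c) Let \(H\) be the check matrix in Theorem~\ref{thm:loopless}. It has
\(\rho(n-1)-\binom\rho2\) rows. Encode a file \(u\) as \(uH\), and let each node
store the symbols on its edges. The columns on the edges meeting any \(\rho\)
nodes form a nonsingular square matrix, so these nodes determine \(u\). Every
symbol of a node is also stored at the other endpoint of its edge.

(d) This is the node--clique duality of \cite[Lem.~17]{YY19} and
\cite[Sec.~7]{Z26}. In a generator matrix of the code of
Theorem~\ref{thm:main}, the columns indexed by the coordinates inside any
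\(n-\rho\) vertices are independent. That matrix is a parity-check matrix for the
dual code, which therefore has the stated properties.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:discussion}

For every finite field and every fixed number of failures, the least
redundancy of a node-erasure-correcting code is now known at all but finitely
many lengths, and it equals the graph Singleton bound. Two questions remain.

The first concerns the range of \(\rho\). Let \(n_0(q,\rho)\) be the least integer
such that optimal linear codes over \(\F_q\) exist at every length
\(n\ge n_0(q,\rho)\). For \(\rho\ge2\), Corollary~\ref{cor:threshold} gives
\[
 \rho\le n_0(q,\rho)\le\bigl\lceil128\rho\log_2^2(2\rho)\bigr\rceil .
\]
Optimal codes do not exist for all parameters. At \(n=\rho+2\), the packing
bound of \cite[Thm.~21]{YY19} (see also \cite[Sec.~7]{Z26}) requires
\(1+n(q-1)\le q^3\). In our upper bound, one logarithm is the number of copies
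needed to carry an MDS code of length \(n\), and the other comes from the
dimension \(d=O(\rho\log n)\) of the locator space. We have not removed either.
Is \(n_0(2,\rho)=O(\rho)\)? A positive answer would give binary codes that meet
the bound exactly in part of the regime of constant relative distance studied in
\cite{KPS25,CCS25}.

The second concerns the thirty-eight lengths left in
Corollary~\ref{cor:triple}, the smallest of which is \(n=9\). The proof of
Theorem~\ref{thm:triple} needs \((m+1)^2\le n<2^m\) for some \(m\), which is
impossible below \(49\). Does an optimal binary triple-node code exist at every
length?

\appendix

\section{Proof of the Bound at Every Length}
\label{app:all}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Let \(V_0\le V\) be the hyperplane of forms whose coefficients sum to zero. By
\eqref{eq:split}, \(\Sym^2V_0\) has codimension \(n\) in \(\Sym^2V\). Our first
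\(n\) checks require that \(P\in\Sym^2V_0\).

Identify \(V_0\), as an \(\F_q\)-space, with \(F\triangleq\F_{q^{n-1}}\). Write
\(P\in\Sym^2V_0\) as a sum of formal products \(\sum_\nu u_\nu w_\nu\). For
\(\F_q\)-linear maps \(f,f':F\to F\), put
\[
 P(f)\triangleq\sum_\nu f(u_\nu)f(w_\nu),\qquad
 P(f,f')\triangleq\sum_\nu\bigl(f(u_\nu)f'(w_\nu)+f'(u_\nu)f(w_\nu)\bigr),
\]
with the products now taken in \(F\). These expressions depend only on \(P\), and
they are \(\F_q\)-linear in \(P\). They are a quadratic form on the \(F\)-space of
such maps and its polar form. Let \(\sigma(x)\triangleq x^q\) and
\(s\triangleq\rho-1\). The remaining checks are
\[
 P(\sigma^0)=0,\qquad P(\sigma^0,\sigma^k)=0\quad(1\le k<s).
\]
In total there are \(n+s(n-1)=\rho n-(\rho-1)\) checks over \(\F_q\).

Let \(P\in\cV_S\) satisfy them. Fix \(i_0\in S\), and let \(U\le V_0\) be the
\(s\)-dimensional span of the forms \(Z_i-Z_{i_0}\), \(i\in S\). We have
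\[
 \Sym^2V=Z_{i_0}V\oplus\Sym^2V_0,\qquad
 \cV_S=Z_{i_0}V\oplus(U\cdot V_0).
\]
Hence \(P\in U\cdot V_0\), and we may take every \(u_\nu\) in \(U\). The
polynomial \(\prod_{u\in U}(x-u)\) is linearized \cite[Thm.~3.52]{LN97} and has
simple roots. It therefore defines a map \(M=\sum_{i=0}^s\mu_i\sigma^i\) that
vanishes on \(U\), with \(\mu_s=1\) and \(\mu_0\ne0\). It follows that \(P(M)=0\)
and \(P(M,\sigma^jM)=0\) for all \(j\ge0\).

Taking \(q\)-th powers of the checks gives \(P(\sigma^i)=0\) for all \(i\), and
\(P(\sigma^i,\sigma^j)=0\) for \(|i-j|<s\). Suppose inductively that \(k\ge s\) and
that \(P(\sigma^i,\sigma^j)=0\) whenever \(|i-j|<k\). If \(k=s\), expanding gives
\[
 0=P(M)=\mu_0P(\sigma^0,\sigma^s).
\]
If \(k>s\), the expansion of \(P(M,\sigma^{k-s}M)\) involves the pairs \((i,j)\)
with \(0\le i\le s\) and \(k-s\le j\le k\). All of them except \((0,k)\) satisfy
\(|i-j|<k\), so
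\[
 0=P(M,\sigma^{k-s}M)=\mu_0P(\sigma^0,\sigma^k).
\]
In both cases \(P(\sigma^0,\sigma^k)=0\). Taking \(q\)-th powers completes the
induction step.

The powers of \(\sigma\) span the \(\F_q\)-linear maps \(F\to F\) over \(F\), so the
quadratic form \(f\mapsto P(f)\) and its polar form vanish identically. Their
values on the coordinate functionals of a basis of \(F\) are the coefficients of
\(P\). Hence \(P=0\).
\end{proof}

\end{document}
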